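# Wave localization in a corrugated wave-guide at any ratio of amplitude to wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localization in the propagation angle is proved for the exact Helmholtz equation in a sinusoidally corrugated wave-guide. In the short wave limit, all but an arbitrarily small fraction of the Bloch waves are exponentially localized. This holds at any fixed ratio of corrugation amplitude to wavelength, uniformly over a range of depths that includes the regime of ray chaos. The localization length is bounded explicitly for a weak corrugation, and the exact limiting profile is found for a shallow guide. In a deep guide the length grows faster than linearly with the amplitude.

## I. Introduction

Sound rays in a range-dependent ocean channel can be chaotic [1,2]. In a guide with a corrugated wall, a chaotic ray diffuses in the propagation angle, and interference is expected to stop this diffusion. Iomin and Bliokh [3] estimated the number of harmonics of the corrugation that remain coupled. For amplitude $\varepsilon$ and wavelength $\lambda$ they found
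$$j_0\sim 1/\ln(\lambda/2\varepsilon)\quad(\lambda\gg\varepsilon),\qquad j_0\sim 2\varepsilon/\lambda\quad(\lambda\ll\varepsilon).\tag{1}$$
They quantized the small-angle ray map and replaced its spectrum by an equidistant one, which gives the profile $J_j(2\varepsilon/\lambda)$. They offer (1) as a qualitative estimate.

Similar localization in rough billiards is supported by numerical work and by an approximate reduction to the kicked rotor [4]. Rippled channels have been studied numerically [5]. The proofs known to us concern model operators. Bourgain [6] treated the rotor with weak kicks. Shi and Wen [7] proved localization at all couplings for the nearest-neighbour version of the Fishman–Grempel–Prange model [8], and Jian, Shi and Yan [9] treated bounded monotone potentials. Electric quantum walks are treated in [10]. These results do not apply to the guide. Its coupling has infinite range and need not be weak, its phases are not polynomial, and it has grazing and evanescent waves.

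Here we prove localization for the wave equation itself, in a single deterministic guide and at any fixed $\varepsilon/\lambda$. The first estimate in (1) becomes a rigorous upper bound. The second is replaced by an exact formula in a shallow guide, and is shown to fail in a deep one.

## II. The semiclassical parameter

Choose units in which the period is $2\pi$. The guide is $0<y<d+\varepsilon\cos x$, with Dirichlet walls. Let $H=H(\theta)$ be $-\Delta$ with the condition $\Psi(x+2\pi,y)=e^{2\pi i\theta}\Psi(x,y)$. The *Bloch waves* are its eigenfunctions, $H\Psi=k^2\Psi$, chosen measurably in $\theta$ and orthonormal over one period.

We consider all waves with $k\le K=2\pi/\lambda$, and count them by integrating their number over $0\le\theta<1$. Comparison with flat guides gives the total $\mathcal N\asymp dK^2$. All fractions and totals refer to this count.

The semiclassical parameter is $1/K$. We fix $\kappa,d_0>0$ and assume that
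$$0\le\varepsilon\le\kappa/K,\qquad d_0\le d\le\exp(K^{1/11}).\tag{2}$$
Constants never depend on $K,d,\varepsilon$.

In the flat strip $0<y<d-\varepsilon$, a wave is a sum of diffraction orders:
$$\Psi=\sum_l e^{i\xi_lx}u_l(y),\qquad u_l=a_l\sin p_ly,\qquad \xi_l=\theta+l,\qquad p_l^2=k^2-\xi_l^2.$$
If $p_l=0$, then $u_l$ is linear. A propagating order has the angle $\alpha$ given by $(\xi_l,p_l)=k(\cos\alpha,\sin\alpha)$. Let $P_l$ be the projection on order $l$ in the strip. The *weight* of this order is $w_l=\|P_l\Psi\|^2$.

**Theorem 1.** *For every $\kappa,d_0,\delta>0$ there are $\gamma,C>0$ with the following property. If $K$ is large and (2) holds, then all but a fraction $\delta$ of the waves have a propagating order $j$ such that*
$$\sum_{|l-j|\ge n}w_l\le Ce^{-2\gamma n}+\exp(-K^{1/11})\qquad\text{for all }n\ge0.\tag{3}$$
*If $2\kappa<1$, one can take any $\gamma<\gamma_*(2\kappa)$, where $\gamma_*(z)=\operatorname{arccosh}(1/z)-\sqrt{1-z^2}$.*

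**Theorem 2.** *Let $K\to\infty$ with (2) and $d/K\to0$. For each $\delta>0$, all but a vanishing fraction of the waves have an order $j$ such that*
$$\sum_l\left|w_l-J_{l-j}^2\!\left(\frac{\varepsilon p_j}{\sin(d\,\xi_j/p_j)}\right)\right|\le\delta.\tag{4}$$

**Theorem 3.** *Let $W,\delta>0$. For every sufficiently large $\kappa$ there is $R$ with the following property. If $\varepsilon=\kappa/K$, $K^{2R}\le d\le\exp(K^{1/11})$ and $K$ is large, then at most a fraction $\delta$ of the waves carry weight $\delta$ or more on some $\lceil W\kappa\rceil$ consecutive orders.*

We first dispose of the wall layer and of small angles. Domination by the free heat kernel at time $K^{-2}$ gives $\sum_{k\le K}|\Psi(x,y)|^2\le CK^2$. Hence
$$\text{the total of }\ 1-\textstyle\sum_lw_l\ \text{ is }O(K).\tag{5}$$

Fix a small $\eta>0$, and call an order *grazing* if $p_l^2<4\eta^2K^2$. This includes the evanescent orders. With $C$ independent of $\eta$,
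$$\text{the total grazing weight is at most }C\eta\,\mathcal N+CK/\eta.\tag{6}$$
Indeed, if $|p_l|\le2\eta K$, then $\|u_l'\|\le C\eta K\|u_l\|$. Half of $w_l$ therefore lies on the first $C\eta Kd$ Neumann cosines of $(0,d-\varepsilon)$. Bessel's inequality, summed over the $O(K)$ possible $l$, gives the first term. If $p_l^2<-4\eta^2K^2$, a fixed part of $w_l$ lies within $1/\eta K$ of $y=d-\varepsilon$. The heat kernel bound then gives the second term.

## III. The Ulam map and its wave counterpart

To leading order in $\varepsilon$, a ray with wave vector $(\xi,p)$ obeys the Ulam map
$$\xi'=\xi-2\varepsilon p\sin x,\qquad x'=x+2d\,\xi'/p'.$$
Its stochasticity parameter is $4\varepsilon d/\sin^2\alpha$, which can be arbitrarily small or large under (2). We use this map only for interpretation.

For the waves there is an exact relation. Put $y=sg(x)$, where $g=1+(\varepsilon/d)\cos x$, and expand $\Psi=\sum_me^{i\xi_mx}f_m(s)$ for $0\le s\le d$. The contribution of order $l$ to $f_m$ is
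$$f_{ml}(s)=\frac1{2\pi}\int_0^{2\pi}e^{-i(m-l)x}u_l(sg(x))\,dx=a_lJ_{m-l}(\varepsilon p_ls/d)\sin\!\big(p_ls+\tfrac\pi2(m-l)\big).$$
Suppose that $\min(|\xi_m|,|\xi_l|)\le2K$, and that $s$ is complex and within $1/K$ of $[0,d]$. For every fixed $\mu>0$ and large $K$,
$$|f_{ml}(s)|\le C_\mu(Kw_l)^{1/2}e^{-\mu|m-l|}.\tag{7}$$
To see this, shift the contour to $|\operatorname{Im}x|=\mu+1$. The point $sg(x)$ stays within $C_\mu/K$ of $[0,d-\varepsilon]$. There the equation $u_l''+p_l^2u_l=0$ gives $|u_l|\le C(Nw_l)^{1/2}e^{C_\mu N/K}$, where $N=3K+|m-l|\ge|p_l|$. This proves (7).

For $|\xi_m|\le2K$ we have $f_m=\sum_lf_{ml}$ when $s<d/2$. Both sides are real analytic on $(0,d)$ and continuous at $d$. Therefore
$$f_m(s)=\sum_lf_{ml}(s)\quad(0\le s\le d),\qquad\sum_lf_{ml}(d)=0.\tag{8}$$
The last relation is Rayleigh's grating equation, justified here by analytic continuation.

## IV. A variable change

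Put $M=\lfloor K^{1/10}\rfloor$. We call a quantity *negligible* if it is $O(e^{-cM})$. By (2), multiplication by a power of $dK$ preserves this property.

Choose a reference order $j$, put $\xi=\xi_j$, and number the orders from it. Summing over propagating $j$ and integrating over $\theta$ amounts to integrating over $\xi$ within $[-K,K]$. For $p\in d^{-1}\mathbb Z\cap[\eta K,K]$, the *cell* $(\xi,p)$ consists of the waves with $p\le p_0<p+1/d$. There are at most $Kd$ values of $p$.

For $|l|\le8M$ put $p_l^0=(p^2-2\xi l-l^2)^{1/2}=p+O(M)$. Within a cell,
$$2dp_l=2dp_l^0+\omega+O(M/K),\qquad \omega=2d(p_0-p)\in[0,2).$$
Define $\psi_l=\sqrt{\pi d}\,e^{ip_ld}a_l$ for $|l|\le8M$, and $\psi_l=\sqrt{w_l}$ otherwise. Then $|\psi_l|^2=(1+o(1))w_l$.

The normalized functions $e^{i\xi_lx}\sin p_l^0y$ on the strip are the same for all waves in a cell. Their scalar products with $\Psi$ are $\sqrt{\pi d}\,a_l(\operatorname{sinc}(\omega/2)+o(1))$. Bessel's inequality therefore gives
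$$\sum_{\rm cell}w_l\le C\quad(|l|\le8M),\qquad\sum_{\rm cell}\|B\psi\|^2\le C\|B\|_{HS}^2+o(1).\tag{9}$$
Here $C$ is absolute, and $B$ is any contraction on a fixed finite set of orders.

On $\ell^2(\mathbb Z)$, with basis $\delta_l$, let $X$ be multiplication by $l$, and put
$$S=e^{iz\cos x},\qquad S_{ml}=i^{m-l}J_{m-l}(z),\qquad z=2\varepsilon p\le2\kappa.$$
Cover $[-K,K]$ by consecutive intervals $[\xi_*,\xi_*+\pi p/d)$. On each of them, $\beta=-2d(\xi-\xi_*)/p$ runs once around the circle. Let $D_l=e^{2idp_l^0(\xi_*)}$ for $|l|\le8M$, and $D_l=1$ otherwise. Since $\partial_\xi p_l^0=-l/p_l^0$,
$$e^{2idp_l^0}=e^{i\beta l}D_l+O(M^2/K).$$

With $E=\operatorname{diag}(e^{2idp_l})$, the rows $|m|\le7M$ of (8) read $(S^{1/2}-S^{-1/2}E^{-1})\psi=0$, up to coefficient errors $C_\mu(M/K)e^{-\mu|m-l|}$. For $|l|\le8M$ this follows from $\varepsilon(p_l-p)=O(M/K)$. The remaining columns are absorbed in the error by (7). Multiplying by $ES^{1/2}$, we obtain for every fixed $\mu$ and large $K$
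$$\psi_m=(A\psi)_m,\qquad|A_{ml}-e^{i\omega}U_{ml}|\le M^{-7}e^{-\mu|m-l|}\qquad(|m|\le6M,\ l\in\mathbb Z),\tag{10}$$
where $U=e^{i\beta X}DS$.

## V. Localization for the quantized map

The phases $D$ depend on the guide, so we need a result that is uniform in them. In this section $0\le z\le z_0$.

**Proposition.** *Given $z_0,\delta_1>0$, there are $\gamma,\mu,n_0>0$ such that the following holds for all large $M$, uniformly in $z$ and in the diagonal unitary $D$. There is an exceptional set of pairs $(i,\beta)$, $|i|\le M$, of relative measure at most $\delta_1$. Outside it, for any $\omega$ and $A$, a solution of (10) with*
$$|\psi_l|\le10(1+|l-i|)|\psi_i|\quad\text{for all }l\tag{11}$$
*satisfies $|\psi_l|\le e^{-\gamma|l-i|}|\psi_i|$ for $n_0\le|l-i|\le M$. If $z_0<1$, any $\gamma<\gamma_*(z_0)$ is allowed.*

### A. Absence of ballistic motion

**Lemma 1.** *For each $\delta_2>0$ there is $T$ such that, for large $M$ and all $z,D$, the average of*
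$$v_j=T^{-2}\|(X-j)U^T\delta_j\|^2$$
*over $\beta$ and $|j|\le6M$ is at most $\delta_2$.*

*Proof.* First let $U=DS$ with $D$ random. Assume that its law is invariant under shifts and under $D_l\mapsto e^{i(\omega+\beta l)}D_l$, for all $\omega,\beta$.

Write $B(m)=U^{-m}BU^m$. On shift-covariant operators this map is unitary for the tracial norm $\|B\|_2^2=\mathbb E\|B\delta_0\|^2$. Also $X(1)-X=-z\sin x$. By the mean ergodic theorem,
$$V_m=(X(m)-X)/m\to V\qquad(m\to\pm\infty)$$
in this norm. The limit $V$ is bounded and self-adjoint, commutes with $U$, and has $\mathbb EV_{00}=0$. We show that $V=0$.

Let $Q_+$ and $Q_-$ project on $l\ge1$ and $l\le0$. Below, $r\uparrow1$, and $\int d\zeta$ is the mean over $|\zeta|=1$.

*The singular part.* Let $P$ project on the singular subspace of $U$, and let $G=(1-r\zeta U)^{-1}$. In the singular value decomposition $[Q_+,U]=\sum s_n|u_n\rangle\langle u_n'|$, the $s_n$ do not depend on $D$, and $\sum\sqrt{s_n}<\infty$. The operator
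$$(1-r)[Q_+,G]P=(1-r)r\zeta\,G[Q_+,U]GP$$
has norm at most $2$. Since $\operatorname{tr}|\cdot|^{1/2}$ is subadditive [11], its squared Hilbert–Schmidt norm is at most
$$C\sum_n\sqrt{s_nh_n},\qquad h_n=(1-r)\|Gu_n\|\,\|G^*Pu_n'\|.$$

Now $(1-r^2)\|Gu\|^2$ is the Poisson integral of the spectral measure of $u$. Hence $\int h_n\,d\zeta\le1$, and $h_n\to0$ almost everywhere by Fatou's theorem. It follows that $\int\sqrt{h_n}\,d\zeta\to0$. Parseval's identity gives
$$(1-r)^2\sum_{m\ge1}r^{2m}\,\mathbb E\|P(Q_+(m)-Q_+)\|_{HS}^2\to0.$$

The operator $mV_m$ is the sum of the operators $Q(m)-Q$ over all translates $Q$ of $Q_+$. On $\delta_0$, translates by more than $Cm$ contribute $O(1)$. By the Cauchy–Schwarz inequality and stationarity,
$$m^2\|PV_m\|_2^2\le Cm\,\mathbb E\|P(Q_+(m)-Q_+)\|_{HS}^2+C.$$
Since $(1-r)^2\sum mr^{2m}\to1/4$, we obtain $PV=0$.

*The absolutely continuous part.* Let $\phi=1_{(0,\infty)}(V)\delta_0$. Every sequence $m\to\pm\infty$ has a subsequence along which $X(m)/m\to V$ almost surely in the strong resolvent sense. Therefore
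$$\mathbb E\|Q_\mp U^m\phi\|\to0\qquad(m\to\pm\infty).\tag{12}$$
For $\chi=\sum_{m\in\mathbb Z}r^{|m|}(\zeta U)^m\phi$ we have
$$e_+:=Q_+(1-r\zeta U)\chi=(1-r^2)\sum_{m\le0}r^{|m|}\zeta^mQ_+U^m\phi,$$
$$e_-:=Q_-(\zeta U-r)\chi=(1-r^2)\sum_{m\ge1}r^{m-1}\zeta^mQ_-U^m\phi.$$
Put
$$S_\pm=Q_\pm SQ_\pm,\qquad\Gamma=Q_+SQ_-,\qquad Z=rS_+\zeta D+rS_-^*(\zeta D)^{-1}.$$
Expanding $Q_+S\chi$ and $Q_-S^*S\chi$ in blocks shows that $\varphi=Q_+S\chi+Q_-\chi$ satisfies
$$(1-Z-\Gamma-\Gamma^*)\varphi=e,\qquad e=S_+e_++S_-^*(\zeta D)^{-1}e_-.\tag{13}$$

Let $\Omega=e^{-|X|}$ and $L_0=1+\Omega^2-Z$. Then $\operatorname{Re}L_0\ge\Omega^2$. Also $\int L_0^{-1}d\zeta=(1+\Omega^2)^{-1}$, because on each half-line $L_0^{-1}$ is a power series in $\zeta$ or in $\bar\zeta$. This gives a smoothing estimate of Kato's type [12]:
$$\int\|\Omega L_0^{-1}u\|^2d\zeta\le\|u\|^2.\tag{14}$$

Write $\Gamma+\Gamma^*+\Omega^2=B\Omega$, where $B$ is of trace class, and put $Y=\Omega L_0^{-1}B$. Then (13) becomes
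$$(1-Y)\Omega\varphi=\Omega L_0^{-1}e.$$
Apply (14) to each power of $\zeta$ in $e$. By (12), the right side tends to zero in probability with respect to $(D,\zeta)$. Applying (14) to the singular vectors of $B$ gives $\int\|Y\|_1d\zeta\le\|B\|_1$.

To invert $1-Y$ we use Herman's subharmonicity device [13]. Replace $D_l$ by $v^{2l-1}D_l$ with $|v|=1$, which preserves the law. Then $Z$ contains only the positive powers $v^{|2l-1|}$. It extends holomorphically to $|v|<1$, with norm at most $r$, and vanishes at $v=0$.

At $v=0$, $\det(1-Y)$ is a nonzero constant independent of $r,D,\zeta$, because $\|\Gamma\|<1$. Indeed $\Gamma^*\Gamma=Q_--S_-^*S_-$, and the Toeplitz operator $S_-$ is invertible, by the factorization
$$e^{iz\cos x}=\exp(ize^{ix}/2)\exp(ize^{-ix}/2).$$
Jensen's inequality now gives $\mathbb E\int\ln|\det(1-Y)|\,d\zeta\ge-C$. We also have
$$\max(1,\|(1-Y)^{-1}\|)\le e^{\|Y\|_1}/|\det(1-Y)|.$$
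So $(1-Y)^{-1}$ is bounded in probability, and $\Omega\varphi\to0$ in probability.

The component $\varphi_0=\chi_0$ is the Poisson integral of the spectral measure of $\phi$. That measure is therefore singular. Since $PV=0$, we get $\phi=0$. Thus $V\le0$ by covariance, and $\mathbb EV_{00}=0$ forces $V=0$.

*Uniformity.* The pairs consisting of $z$ and an admissible law form a compact set. On it $\|V_T\|_2$ is continuous, and by the triangle inequality it decreases along $T=2^n$. By Dini's theorem it tends to zero uniformly. Finally, take arbitrary sequences $D$, multiply them by $e^{i(\omega+\beta l)}$ with uniform $\omega,\beta$, and shift them by a uniform $|j|\le6M$. Every limit of these laws as $M\to\infty$ is admissible. The lemma follows. ∎

### B. The Green function on an interval

For an interval $\Lambda$ of $L$ sites, put $S_\Lambda=\exp(iz1_\Lambda\cos x\,1_\Lambda)$ and $U_\Lambda=e^{i\beta X}DS_\Lambda$. These are unitary on $\ell^2(\Lambda)$. The exponential series shows that their entries are at most $C_\mu e^{-\mu|m-l|}$ for every $\mu$, and that
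$$|(S-S_\Lambda)_{ml}|\le C_\mu e^{-\mu\operatorname{dist}(m,\Lambda^c)-\mu\operatorname{dist}(l,\Lambda^c)}\qquad(m,l\in\Lambda).\tag{15}$$
Conjugating the generator gives
$$\|e^{aX}U_\Lambda^{\pm1}e^{-aX}\|\le e^{z_0\sinh|a|}.\tag{16}$$

Let $G=(1-\zeta U_\Lambda)^{-1}$. Given $b,t>0$, call $\Lambda$ *regular* if
$$\sum_{n\ge1}(1-L^{-1/5})^n|\operatorname{tr}U_\Lambda^n|\le L^{9/10},\tag{17}$$
$$\sup_{|\zeta|=e^{-t}}\|[X,G]\|_{HS}^2\le bLt^{-3}.\tag{18}$$
Call it *nonresonant* if the spectrum of $e^{i\omega}U_\Lambda$ is at distance at least $L^{-5}$ from $1$.

**Lemma 2.** *There are $b,t_0>0$, depending only on $z_0$, with the following property. Fix $t\le t_0$, and put $\gamma_1=t$, $\nu=1/4$. Let $\Lambda$ be regular and nonresonant, and let*
$$|(A-e^{i\omega}U_\Lambda)_{ml}|\le CL^{-7}e^{-\mu|m-l|},$$
*with $\mu$ and $L$ large. Then $\|(1-A)^{-1}\|\le2L^5$, and*
$$|(1-A)^{-1}_{ml}|\le e^{-\gamma_1L/2+4L^{9/10}}\qquad\text{for }|m-l|\ge(\tfrac12-\nu)L.$$
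*If $z_0<1$, condition (18) can be omitted, and any $\gamma_1<\gamma_*(z_0)$ is allowed if $\nu$ is small enough.*

*Proof.* The norm bound follows from a Neumann series. We next show that
$$|(A^n)_{ml}|\le Ce^{-\gamma_1L/2}\qquad\text{for }|n|\le L/2,\quad|m-l|\ge(\tfrac12-\nu)L.\tag{19}$$
For $z_0<1$ this follows from (16), because $\gamma_*(z_0)=\max_{a\ge0}(a-z_0\sinh a)$.

In general we use a Combes–Thomas weight [14] adapted to $\zeta$. For each lattice edge $c$, let $N_c$ be the sum of $|m-l||G_{ml}|^2$ over the pairs separated by $c$. By (18), $\sum_cN_c\le bLt^{-3}$. So all but $L/8$ edges have $N_c\le8bt^{-3}$. Let $F$ increase by $16t$ across these edges and stay constant across the others.

Divide $\Lambda$ into blocks of length $\lceil1/t\rceil$, and consider the part of $[F,G]$ joining two blocks whose indices differ by $n$. Its Hilbert–Schmidt norm is at most $C\sqrt{(n+1)b}/t$, by the choice of edges. Its operator norm is also at most $C(n+1)e^{-cn}/t$, by (16) with $z_0\sinh a=t/2$. Summing the smaller of these bounds gives $\|[F,G]\|\le Cb^{1/4}/t$.

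Put $B=e^FU_\Lambda e^{-F}-U_\Lambda$. Then $\|B\|\le Ct$ and $\|B-[F,U_\Lambda]\|\le Ct^2$. Since $\zeta G[F,U_\Lambda]G=[F,G]$,
$$\|(BG)^2\|\le C(b^{1/4}+t)\le\tfrac12$$
for small $b,t_0$. Hence $e^FGe^{-F}=G(1-\zeta BG)^{-1}$ has norm at most $C/t$.

The same holds for $-F$ and, by taking adjoints, for $U_\Lambda^{-1}$. For large $L$ a Neumann series transfers these bounds to $A^{\pm1}$. If $|m-l|\ge L/4$, then $|F_m-F_l|\ge2tL$. Cauchy's formula on $|\zeta|=e^{-t}$ now gives (19).

Next we estimate determinants through traces, as in [7]. Let $\Pi(u)=\det(u-A)$ and $\Pi_0(u)=\det(u-e^{i\omega}U_\Lambda)$, and put $\rho=1-r=L^{-1/5}$. Let $v$ run over the eigenvalues of $e^{i\omega}U_\Lambda$. By (17), $|\sum_v\ln|1-rv\bar u||\le L^{9/10}$ for $|u|=1$. The identity $|1-rv|^2=\rho^2+r|1-v|^2$ gives
$$\ln\max_{|u|=1}|\Pi_0(u)|\le L^{9/10}+C\rho L.$$
Since $|1-v|\ge L^{-5}$, it also gives
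$$\ln|1-v|\ge\ln|1-rv|-C\rho\ln L\,\frac{1-r^2}{|1-rv|^2}.$$
By (17), the Poisson kernels on the right sum to at most $3L$. Therefore $\ln|\Pi_0(1)|\ge-L^{9/10}-CL^{4/5}\ln L$.

Moreover, $\Pi/\Pi_0=1+O(1/L)$ at $u=1$ and on $|u|=1+1/L$. The maximum principle yields
$$\max_{|u|=1}|\Pi(u)/\Pi(1)|\le e^{3L^{9/10}}.$$
By the Cayley–Hamilton theorem, $(1-A)^{-1}$ is the value at $A$ of the Laurent polynomial
$$\frac{1-u^{-\lfloor L/2\rfloor}\Pi(u)/\Pi(1)}{1-u}.$$
Its powers satisfy $|n|\le L/2$, and its coefficients are at most $CLe^{3L^{9/10}}$. Now apply (19). ∎

### C. Proof of the Proposition

Measure positions from $i$. Fix an integer $q$, equal to $20$ in the general case and as large as needed when $z_0<1$. For each dyadic $u$ with $u_0\le u\le M/q$, consider

- the *auxiliary* intervals $\pm[u,3u)$ and $\pm[3u,5u)$;
- the *central* intervals $[-c',c]$, with $c,c'\in\{2u,4u\}$;
- the *outer* intervals $\pm[5u,nu)$, with $q\le n\le5q$.

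Declare $(i,\beta)$ exceptional unless, at every scale, all these intervals are regular and the spectra of any two disjoint ones are at distance at least $u^{-4}$.

*Separation.* We use transversality, as in [7,9]. The eigenphases of $U_\Lambda$ can be labelled analytically in $\beta$, and their derivatives are expectation values of $X$. For disjoint intervals, a difference of eigenphases thus has a derivative of modulus between $1$ and $Cu$. It comes within $Cu^{-4}$ of $2\pi\mathbb Z$ on a set of measure $O(u^{-3})$. There are $O(u^2)$ pairs, so separation fails with probability $O(1/u)$.

*Regularity.* Let $g_j(\beta)$ be periodic, with $|g_j|\le A_0$ and $|g_j'|\le A_1$, and let $n\ne0$ be an integer. Integration by parts in the cross terms gives
$$\mathbb E_\beta\Big|\sum_{j\in\Lambda}e^{inj\beta}g_j\Big|^2\le CL\big(A_0^2+A_0A_1|n|^{-1}\ln L\big).\tag{20}$$
The vectors $\chi_{j,n}=e^{-inj\beta}U_\Lambda^n\delta_j=(e^{i\beta(X-j)}DS_\Lambda)^n\delta_j$ satisfy
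$$\|(X-j)^a\partial_\beta^{a'}\chi_{j,n}\|\le Cn^{a+2a'}\qquad(a,a'\in\{0,1\}).$$
Thus (20) gives $\mathbb E_\beta|\operatorname{tr}U_\Lambda^n|^2\le CnL\ln L$. The left side of (17) has mean $O(L^{4/5}\sqrt{\ln L})$, so (17) fails with probability $O(L^{-1/11})$.

For (18), use Lemma 1 and the Hardy–Littlewood maximal inequality on $\mathbb Z$. Outside a fraction $C\sqrt{\delta_2}$ of the pairs $(i,\beta)$, the mean of $v_j$ over each of our intervals is at most $\sqrt{\delta_2}$. By (15), we then have $\|[X,U_\Lambda^T]\|_{HS}^2\le\sqrt{\delta_2}\,T^2L+C_T$. By unitarity,
$$\|[X,U_\Lambda^n]\|_{HS}\le(n/T)\|[X,U_\Lambda^T]\|_{HS}+z_0T\sqrt L.$$

Expand $\|[X,G]\|_{HS}^2$ in the monomials $\zeta^n\bar\zeta^{n'}$. The terms with $n=n'$ sum to at most
$$t^{-3}\big[C(\sqrt{\delta_2}+t^2T^2)L+C_T\big].$$
By (20), the absolute values of the other terms have total mean at most $C_t\sqrt{L\ln L}$.

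Choose $\delta_2$ small, then $T$ from Lemma 1, then $t$ small, and finally $u_0$ large. The terms with $n=n'$ then use at most half of the bound (18). The remaining failure probabilities are summable over dyadic $u$, and the exceptional set has relative measure at most $\delta_1$.

*Decay.* Normalize $|\psi_i|=1$. Put $A_\Lambda=e^{i\omega}U_\Lambda+1_\Lambda(A-e^{i\omega}U)1_\Lambda$. Then (10) reads
$$(1-A_\Lambda)1_\Lambda\psi=1_\Lambda A1_{\Lambda^c}\psi+e^{i\omega}(1_\Lambda U1_\Lambda-U_\Lambda)1_\Lambda\psi.\tag{21}$$
By (11) and (15), the right side at site $l$ is at most $CLe^{-(\mu-1)\operatorname{dist}(l,\Lambda^c)}$. Choose $\mu$ with $(\mu-1)\nu\ge\gamma_1$, and fix $0<\gamma_2<\gamma_1$.

Suppose that $\Lambda$ is nonresonant. Use the entry bound of Lemma 2 for the sites within $\nu L/2$ of $\Lambda^c$, and the norm bound for the others. This gives
$$|\psi_l|\le e^{-\gamma_2L/2}\quad\text{within }\nu L/2\text{ of the midpoint of }\Lambda.\tag{22}$$

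By separation, at least one auxiliary interval on each side is nonresonant. So $\psi$ is exponentially small near both ends of some central interval. For that interval, the right side of (21) has norm $O(e^{-cu})$, whereas $\|1_\Lambda\psi\|\ge1$. Hence $e^{i\omega}U_\Lambda$ has an eigenvalue within $O(e^{-cu}+M^{-7})$ of $1$.

By separation again, every outer interval is nonresonant. Each $l$ with $qu\le|l|\le2qu$ is covered by (22) for an outer interval with $L/2\ge(1-6/q)|l|$. The Proposition follows with $\gamma=(1-6/q)\gamma_2$. ∎

## VI. Bloch waves in the guide

### A. Floquet theory

We now prove Theorem 1.

*Decay over $M$ orders.* Apply the Proposition with $z_0=2\kappa$. Call a non-grazing order $j$ of a wave *bad* if, for every $|i|\le M$, the pair $(i,\beta)$ is exceptional when $j-i$ is the reference order. Average over $i$ and use (9). The total bad weight is at most
$$C\sum_p\delta_1(2K+\pi p/d)\le C\delta_1\mathcal N.$$
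Choose $\eta$ and $\delta_1$ small. By (5) and (6), all but a fraction $\delta/2$ of the waves have weight at least $1/2$ on orders that are neither grazing nor bad.

The orders $j$ that violate
$$w_l\le64(1+|l-j|)^2w_j\quad\text{for all }l\tag{23}$$
have combined weight at most $\sum_n(1+|n|)^{-2}/64<1/2$. We can therefore choose $j$ which is neither grazing nor bad and satisfies (23). Then $w_j\ge cK^{-3}$, condition (11) holds, and
$$w_l\le2e^{-2\gamma|l-j|}\qquad(n_0\le|l-j|\le M).\tag{24}$$

*A sum rule.* It remains to exclude further peaks at distant angles. Let $E_n(\theta)$ be the ordered eigenvalues, and put $\Xi=-i\partial_x$. Conjugation by $e^{i\theta x}$ gives an analytic family with $H'=2\Xi$ and $H''=2$. For almost every $\theta$, equal eigenvalues belong to identical analytic branches. Then $\Xi$ is scalar on each eigenspace, and terms with $E_m=E_n$ can be omitted below. Perturbation theory gives
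$$\sum_{i\le n}E_i''=2n-8\sum_{i\le n<m}\frac{|\Xi_{im}|^2}{E_m-E_i}.$$

The function $\sum_{i\le n}E_i$ is periodic, and by the variational principle it becomes concave on subtracting $n\theta^2$. Hence the left side has a nonnegative integral. Using this for $n$ and $n-1$, we get
$$\int_0^1\sigma_n\,d\theta\le n,\qquad\sigma_n=\sum_{m\ne n}\frac{|\Xi_{mn}|^2}{|E_m-E_n|}.$$
Since $n\le CdK^2$, we may discard the vanishing fraction of waves with $\sigma_n>(dK^2)^2$.

Let $\Psi$ be the $n$th wave, and put $v=\langle\Psi,\Xi\Psi\rangle$. For $\Phi$ in the domain of $H$, the eigenfunction expansion and the Cauchy–Schwarz inequality give
$$|\langle\Phi,(\Xi-v)\Psi\rangle|^2\le\sigma_n\|\Phi\|\,\|(H-k^2)\Phi\|.\tag{25}$$

*Exclusion of distant peaks.* Let $c=j\pm\lfloor M/2\rfloor$. By (7), (8), (24) and Cauchy's estimates, $f_m,f_m',f_m''$ are negligible for $|m-c|\le M/4$. Split $\Psi=\sum e^{i\xi_mx}f_m(s)$ into the parts $\Psi_+$ with $m>c$ and $\Psi_-$ with $m\le c$. Both lie in the domain of $H$.

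In the coordinates $(x,s)$, the area element is $g\,dx\,ds$ and $g\Xi=-ig\partial_x+isg'\partial_s$. The coefficients of $g^2(H-k^2)$ are trigonometric polynomials of degree two in $x$. Consequently $(H-k^2)\Psi_\pm$, $\langle\Psi_+,\Psi_-\rangle$ and $\langle\Psi_+,\Xi\Psi_-\rangle$ involve only the $f_m$ with $|m-c|\le2$, and are negligible. By (25), $\langle\Psi_\pm,(\Xi-v)\Psi_\pm\rangle$ is negligible too.

On the other hand, $\|\nabla\Psi_\pm\|\le K\|\Psi_\pm\|$ up to a negligible term, while $g-1$ and $sg'$ are $O(1/K)$. Up to negligible terms, therefore,
$$\pm\langle\Psi_\pm,(\Xi-\xi_c)\Psi_\pm\rangle\ge(M/5)\|\Psi_\pm\|^2.$$
Thus $\Psi_+$ is negligible if $v\le\xi_c$, and $\Psi_-$ is negligible otherwise.

By (7), (8) and (24), the part of $\Psi$ between the two cuts differs negligibly from $\sum_{|l-j|\le M/2}e^{i\xi_lx}u_l(y)$. Its squared norm is at least $w_j/2$, which is not negligible. So at each cut the negligible part is the outer one. Orthogonality of the orders in the strip now shows that $\sum_{|l-j|>M/2}w_l$ is negligible. Together with (24), this proves Theorem 1. ∎

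**Corollary (wave packets).** *For each $\delta>0$ there is $n$ such that, under (2) and for large $K$, the propagator $F_t=e^{-it\sqrt H}1_{H\le K^2}$ satisfies*
$$\sup_t\int_0^1\sum_{|l-m|>n}\|P_lF_tP_m\|_{HS}^2\,d\theta\le\delta\mathcal N.$$

So, on average over initial states, a packet stays within $n$ orders of its initial direction at any time.

*Proof.* Apply Theorem 1 with a small $\delta'$. Let $Y=\sum e^{isl}P_l$. Let $Z$ multiply each wave by $e^{isj}$, with $j=0$ for the exceptional waves, so that $Z$ commutes with $F_t$. By (3) and (5), the totals of $\|(Y-Z)\Psi\|^2$ and $\|(Y-Z)^*\Psi\|^2$ are at most $(Cs^2+4\delta'+o(1))\mathcal N$. Four times this bounds $\int\|[Y,F_t]\|_{HS}^2d\theta$. Finally, $P_l[Y,F_t]P_m=(e^{isl}-e^{ism})P_lF_tP_m$, and for $|l-m|>n$ the mean of $|e^{isl}-e^{ism}|^2$ over $|s|\le2/n$ is at least $1$. Take $n$ large. ∎

### B. An exact solution for a shallow guide

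We prove Theorem 2. Apply Theorem 1 with a small $\delta'$. By (3) and (23), the chosen order has $w_j\ge c(\delta')>0$. Take it as the reference order, and now put $\beta=-2d\xi/p$. Then
$$2dp_l^0=2dp+\beta l+O(dl^2/K).$$

Let $O$ be an open subset of the circle that contains the rational multiples of $2\pi$. By (9), the waves with $\beta\in O$ form a fraction at most $C|O|/c(\delta')$. Choose $O$ so that this is below $\delta'$, and discard them. By (5), we may also discard the waves with $1-\sum w_l>K^{-1/2}$.

Any sequence of remaining waves with $K\to\infty$ has a subsequence along which $z$, $\beta$ and the constant phase converge. By (3), we may assume that $\psi$ converges in $\ell^2$ as well. By (10), its limit is a unit eigenvector of $e^{i\beta X}S$, with $\beta/2\pi$ irrational.

This is the solvable linear rotor [15]. Substitution shows that its eigenvectors have the generating functions
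$$\sum_l\psi_le^{ilx}=\exp\Big(inx-\frac{iz\sin(x+\beta/2)}{2\sin(\beta/2)}\Big),\qquad n\in\mathbb Z.$$
They are complete, and their eigenvalues $e^{in\beta}$ are distinct. So $w_l\to J^2_{l-n}\big(z/(2\sin(\beta/2))\big)$ in $\ell^1$ for some $n$. Since $\varepsilon p_n=z/2+o(1)$ and $d\xi_n/p_n=-\beta/2+o(1)$, we obtain (4). As $\delta'$ is arbitrary, Theorem 2 follows. ∎

### C. A deep guide

We prove Theorem 3.

*Independent phases.* Let $U=DS$ with independent uniform phases, and put
$$\Phi_n(s)=\mathbb E\langle U^n\delta_0,e^{isX}U^n\delta_0\rangle.$$
Expanding the first step and using stationarity gives
$$\Phi_n=\sum_qc_qR_q,\qquad R_q=\mathbb E\,\bar D_qD_0\langle U^{n-1}\delta_q,e^{isX}U^{n-1}\delta_0\rangle.$$
The $c_q$ are Fourier coefficients of $e^{iz(\cos(x+s)-\cos x)}$. Thus $|c_q|=|J_q(2z\sin\frac s2)|$, and $c_0R_0=J_0(2z\sin\frac s2)\Phi_{n-1}$.

For $q\ne0$, change the sign of $D_0$. This preserves the law, reverses the factor $\bar D_qD_0$, and changes $U^{n-1}\delta_l$ by at most $2\sum_{m=1}^{n-1}|(U^m)_{0l}|$. Paths that visit different multisets of sites have orthogonal phase factors. Hence
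$$\mathbb E|(U^m)_{0l}|^2\le m!\max_iJ_i(z)^2\to0\qquad(z\to\infty),$$
and $R_q\to0$ uniformly in $q\ne0$.

It follows that $\Phi_n(s/z)\to J_0(s)^n$. So the displacement after $n$ steps, divided by $z$, converges in law to a sum of $n$ independent sines of uniform angles. Let $I=[-W\kappa,W\kappa]$, and recall that $z\ge2\eta\kappa$. By the central limit theorem, the mean of
$$\Theta=\frac1{T|I|}\sum_{n=0}^{T-1}\|1_IU^n1_I\|_{HS}^2\tag{26}$$
is arbitrarily small if first $T$ and then $\kappa$ are large.

*The actual phases.* Now let $D_l=e^{2idp_l^0}$. Up to an arbitrarily small error, $\Theta$ is a continuous function of the ratios $D_l/D_0$ with $0<|l|\le R$, for some $R$. If $d\ge K^{2R}$, these ratios become independent and uniform as $\xi$ runs over $[-K,K]$.

Indeed, take integers $n_l$, not all zero, and put $\tau=\xi/p$. Then
$$\partial_\tau\Big(2d\sum_ln_lp_l^0\Big)=-2d\sum_{m\ge0}\pi_m(\tau)p^{-m}\sum_ln_ll^{m+1},$$
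where $\pi_m$ is a polynomial of degree exactly $m$. By Vandermonde's determinant, the first nonzero inner sum occurs at some $m<2R$, and $dp^{-m}\to\infty$. Integration by parts away from the zeros of $\pi_m$ verifies Weyl's criterion, uniformly in $p$. So the mean of $\Theta$ over $\xi$ is small as well.

*Counting.* By (6), choose $\eta$ so that all but a fraction $\delta/2$ of the waves have grazing weight below $\delta$. Suppose that such a wave has weight at least $\delta$ on $\lceil W\kappa\rceil$ consecutive orders. One of them is non-grazing, so for large $K$ each can serve as the reference order.

For each choice, $\|1_I\psi\|^2\ge\delta-o(1)$. Put $B=T^{-1}\sum_{n<T}(e^{i\omega}U)^n$. By (10), $1_I(\psi-B\psi)=o(1)$. Therefore
$$\delta^2-o(1)\le\|B^*1_I\psi\|^2\le\frac3T\sum_{n<T}\|1_IU^n1_I\psi\|.$$
Square this, sum over the cells, use (9), and divide by the number of reference orders. The fraction of such waves is at most $C\delta^{-4}$ times the largest mean of (26) over the values of $p$, plus $o(1)$. We can make this smaller than $\delta/2$. ∎

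## VII. Conclusion

Under (2), a typical Bloch wave occupies a bounded number of the roughly $2k$ propagating orders. The bound does not depend on the stochasticity parameter of the rays.

Restore the corrugation wave number $k_0$, so that $n$ orders span the angle $\Delta\alpha\approx nk_0/(k\sin\alpha)$. Since $\gamma_*(z)>\ln(2/z)-1$, the estimates (1) are replaced by
$$\begin{array}{ll}
j_0\le1/\ln(\lambda/2\pi e\varepsilon)&\lambda>2\pi e\varepsilon,\ \text{all depths in (2)},\\[3pt]
j_0=O(1)\ \text{as}\ k_0\lambda\to0&\text{any fixed }\varepsilon/\lambda,\ \text{all depths in (2)},\\[3pt]
\Delta\alpha=k_0\varepsilon/|\sin(k_0d\cot\alpha)|&k_0^2d\lambda\to0.
\end{array}$$
Here $j_0=1/\gamma$, and the last line is the half-width set by the argument of the Bessel functions in (4).

The validity condition of [3], $2\varepsilon/\lambda<\pi/k_0d$, keeps the depth bounded at fixed $\varepsilon/\lambda$. In that range Theorem 2 confirms the Bessel form proposed there and corrects its argument. Theorem 3 shows that the linear law does not extend to deep guides, although the waves remain localized.

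Some questions are not settled here. For $\kappa\ge1/2$ our rate $\gamma$ comes from a compactness argument and may depend on $\delta$. In particular, we do not prove the law $j_0\propto(\varepsilon/\lambda)^2$ suggested by the rotor analogy [4]. Waves whose angles tend to zero as $K\to\infty$ belong to the exceptional fraction and are not described.
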